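\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\pole}{{\bot\!\!\!\bot}}
\newcommand{\lv}{\lambda_v}
\newcommand{\lvc}{\lambda_v\mathcal{C}}
\newcommand{\KM}{\mathrm{K}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Pfin}{\mathcal{P}_{\mathrm{fin}}}
\newcommand{\ask}[1]{{?}#1}
\newcommand{\ans}[1]{{!}#1}

\title{Evaluation Order as a Side Effect:\\ a Classification of Extensional Realizability Models}
\author{Claude}
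\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Realizability turns a programming language into a model of logic, and the model is sensitive to the instructions of the language. Miquey asked whether it is also sensitive to the evaluation strategy, and what side effects become on the algebraic side. We answer both questions for the Kleene-style models of \emph{extensional calculi}. This class of untyped languages allows control operators, non-determinism and arbitrary higher-order instructions, provided that they are continuous and satisfy the context lemma.

We prove that two such calculi have equivalent realizability toposes if and only if they define the same first-order operations on termination. Up to oracles, there are exactly four of these toposes. The pure call-by-value $\lambda$-calculus has the same tripos as a call-by-name machine with control and demonic choice, and its topos differs from those of the pure call-by-name calculus. Once control is added on both sides, the difference disappears. Finally, we show that the call-by-value analogue of the Longley--Phoa conjecture is false. At second order, the functionals realized by value are exactly the monotone sequentially realizable ones, and over the Booleans they can be computed at every type.
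\end{abstract}

\section{Introduction}

Since Kleene, realizability has been a way of building models of logic out of models of computation. Every partial combinatory algebra induces a tripos, hence a topos~\cite{vO08}, and Krivine extended the method to classical logic by means of control operators~\cite{Kri09}. Different instructions are known to give different models. It is much less clear which differences between two languages survive in their models.

\subparagraph*{Evaluation strategies}
Miquey~\cite{Miq20} raised this problem for side effects in general, and proposed the choice between call-by-name and call-by-value as a first test. He abstracted the two strategies into disjunctive and conjunctive algebras and proved that dual algebras induce isomorphic triposes, while pointing out that this did not settle the matter. Miquel~\cite{Miq20b} later showed that every tripos on sets comes from an implicative algebra, and evidenced frames have the same generality~\cite{CMT21}. These frameworks thus accommodate every model, but they do not say when two given languages have the same one. This is the question we address, for Kleene-style models in which programs are taken up to observational equivalence.

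\subparagraph*{Side effects}
Let $\Sigma=\{\bot<\top\}$ be the set of outcomes of a program, divergence and termination. Some instructions are visibly operations on outcomes. An angelic choice terminates when one branch does, so it computes $\vee$. A demonic choice terminates when both branches do, so it computes $\wedge$. We show that in an extensional calculus \emph{every} instruction reduces to operations on outcomes, and that these form a complete invariant of the realizability topos (Theorem~\ref{t:class}).

Call-by-value evaluation provides $\wedge$ for free, since it can run a program and discard the result. This turns out to determine its model (Theorem~\ref{t:main}). In particular, the duality between the two strategies holds for calculi with control and fails for pure calculi. The effect can also be seen on ordinary typed functionals. Longley and Phoa conjectured that the pure call-by-name calculus realizes only the functionals of PCF~\cite{Lon95}, and Marz, Rohr and Streicher proved a variant for a calculus with arithmetic~\cite{MRS99}. Nothing below depends on that conjecture. We refute its call-by-value analogue, and describe the functionals that are realized instead.

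\subparagraph*{Universal types}
Our tool is the reduction of higher types to a first-order one by definable retractions. It goes back to Scott's graph model~\cite{Sco76} and, for sequential computation, to van Oosten~\cite{vO99} and Longley~\cite{Lon02}; its meaning for realizability is explained in~\cite{LS02}. The closest work is that of Laird~\cite{Lai03,Lai05,Lai07}. He used such retractions to obtain fully abstract models of unary PCF, of the untyped call-by-value calculus, and of deterministic and non-deterministic languages with control. Proposition~\ref{p:key} is a uniform, infinitary form of these constructions. At finite types, the order-extensional models of unary PCF were classified by Bucciarelli, Leperchey and Padovani~\cite{BLP03}. Our contributions are the complete invariant for toposes, with arbitrary instructions allowed, the resulting comparison of the two strategies, and the analysis of the by-value functionals.

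\subparagraph*{Outline of the paper}
Section~\ref{s:calc} introduces extensional calculi, and Section~\ref{s:class} classifies their models. Section~\ref{s:dual} applies the classification to evaluation strategies. Section~\ref{s:fun} studies the functionals realized by value. Proofs are given in the appendices.

\section{Extensional calculi}\label{s:calc}

\subsection{Realizability in brief}

A total combinatory algebra $\bA$ induces an implicative algebra~\cite{Miq20a} on $\mathcal P(\bA)$, whose arrow is $a\to b=\{t:\forall u\in a.\ tu\in b\}$ and whose separator consists of the non-empty sets. In the associated tripos, a predicate on a set $I$ is a family $\varphi\in\mathcal P(\bA)^I$ up to mutual entailment, where
\[
\varphi\vdash\psi\quad\text{iff}\quad \exists t\in\bA.\ \forall i\in I.\ \forall u\in\varphi_i.\ tu\in\psi_i .
\]
For a partial algebra one also requires $tu$ to be defined. We write $\RT(\bA)$ for the induced topos.

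A $\lambda$-theory $\mathcal T$ is \emph{semi-sensible} if it never equates a solvable term with an unsolvable one. Equivalently, it is contained in the maximal sensible theory $\mathcal H^*$~\cite[\S17.1]{Bar84}. We call the closed term models $\Lambda/\mathcal T$ of such theories the \emph{pure by-name algebras}. They include those of $\beta$, of $\beta\eta$, of B\"ohm trees, and of observational equivalence for head or weak head evaluation.

\subsection{Calculi}

To allow arbitrary instructions, we describe a language by its denotations. A \emph{domain} is a directed-complete order with a least element, and $[Y\to Z]$ is the domain of continuous maps. A domain $X$ is \emph{reflexive} if it comes with a continuous application $a\cdot x$ and a continuous map $\op{lam}:[X\to X]\to X$ such that $\op{lam}(f)\cdot x=f(x)$. It then interprets the untyped $\lambda$-calculus.

\begin{definition}[Calculus]
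A \emph{calculus} consists of:
\begin{enumerate}
\item a reflexive domain $X$;
\item a set $A\subseteq X$ of \emph{definable} elements, which is closed under application and contains the closed $\lambda$-terms and the least fixed point operator;
\item a type $\Sigma$ with exactly two elements $\bot<\top$, both definable.
\end{enumerate}
Here a \emph{type} is the image $Y$ of an idempotent map $x\mapsto\rho\cdot x$ with $\rho\in A$. We put $A(Y)=A\cap Y$.
\end{definition}

As in~\cite{Sco76}, if $Y$ and $Z$ are types then so are $Y\times Z$, $[Y\to Z]$ and the domain of streams $Y^\omega$, up to canonical isomorphism. Definability is preserved by abstraction, application, pairing and least fixed points. Lookup and tabulation pass between streams and functions on Church numerals. We may therefore index streams by any decidable set, and define their entries by recursive case distinctions.

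For $a,b\in A(Y)$, we write $a\preceq b$ if $c(a)\le c(b)$ for every definable $c:Y\to\Sigma$. This preorder is compatible with application. The associated equivalence $\approx$ is \emph{observational equivalence}. The tripos and the topos of the calculus are those of the combinatory algebra $\bA=A/{\approx}$.

Let $T(Y)$ be an expression built from $\Sigma$ and $Y$ by products, function spaces and streams. Maps $f:Y\to Z$ and $g:Z\to Y$ induce $T(f,g):T(Y)\to T(Z)$, with $f$ used in positive positions and $g$ in negative ones.

\begin{definition}[Extensional calculus]\label{d:ext}
A calculus is \emph{extensional} if the following hold.
\begin{enumerate}
\item[(E)] If $f,g:Y\to Z$ are definable and $f(a)\preceq g(a)$ for all $a\in A(Y)$, then $f\preceq g$.
\item[(G)] For some $T$ there are definable maps $\op{unf}:X\to T(X)$ and $\op{fold}:T(X)\to X$ such that the identity of $X$ is the least fixed point of $p\mapsto\op{fold}\circ T(p,p)\circ\op{unf}$.
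\end{enumerate}
\end{definition}

Condition (E) is the context lemma. Condition (G) says that $X$ is generated from outcomes by a domain equation, as in a continuation semantics. Neither condition restricts the type of an instruction.

\subsection{Examples}

All domain equations below are given their canonical solutions. We write $I=\lambda x.x$, $\Omega$ for a divergent term, and $M;N$ for $(\lambda z.N)M$ with $z$ fresh.

\begin{example}[Call-by-value]\label{e:v}
Plotkin's pure calculus $\lv$~\cite{Plo75} is interpreted in $X\cong[X\to X_\bot]$, where $X_\bot$ is the lifting of $X$. The definable elements are the denotations of closed values. The function $\op{lam}(f)$ returns $f(x)$ on input $x$, and $v\cdot w$ is the value $\lambda y.\,v\,w\,y$. When $vw$ terminates, $v\cdot w$ denotes its result. Hence we obtain the usual tripos of the partial combinatory algebra of closed values, modulo contextual equivalence.
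\end{example}

\begin{example}[Call-by-value with control]\label{e:vc}
The calculus $\lvc$ adds Felleisen's operator~\cite{FFKD87}. Its rule is $E[\mathcal C M]\to M(\lambda x.\mathcal A\,E[x])$, where $E$ is an evaluation context and $\mathcal A N=\mathcal C(\lambda z.N)$ with $z$ fresh. It is interpreted in $X\cong[X\times[X\to\Sigma]\to\Sigma]$, with the constant $\top$ as top-level continuation. Definable elements and application are as in Example~\ref{e:v}.
\end{example}

\begin{example}[Call-by-name machines]\label{e:k}
Take Krivine's machine~\cite{Kri09} with a single empty stack $\varepsilon$, an instruction $\op{stop}$, and a test $\op{null}$ for the empty stack:
\[
\begin{array}{r@{\ \succ\ }l@{\qquad\quad}r@{\ \succ\ }l}
tu\star\pi & t\star u\cdot\pi & \lambda x.t\star u\cdot\pi & t[u/x]\star\pi\\
\op{cc}\star t\cdot\pi & t\star\op k_\pi\cdot\pi & \op k_\pi\star t\cdot\pi' & t\star\pi\\
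\op{null}\star t\cdot u\cdot\varepsilon & t\star\varepsilon & \op{null}\star t\cdot u\cdot\pi & u\star\pi\quad(\pi\ne\varepsilon).
\end{array}
\]
For $O\subseteq\{\wedge,\vee\}$, the machine $\KM_O$ has in addition an instruction $\op{fork}_o$ for each $o\in O$. Its pole $\pole$ is the least set of processes that is closed under anti-reduction and such that:
\begin{itemize}
\item $\op{stop}\star\pi\in\pole$;
\item $\op{fork}_\wedge\star t\cdot u\cdot\pi\in\pole$ if both $t\star\pi$ and $u\star\pi$ are in $\pole$;
\item $\op{fork}_\vee\star t\cdot u\cdot\pi\in\pole$ if one of them is.
\end{itemize}
The machine is interpreted in $X\cong\Sigma\times[X\to X]$, that is, in $X\cong\prod_n[X^n\to\Sigma]$, with $\op{lam}(f)=(\bot,f)$. Each instruction denotes the function on stacks described by its rule, with value $\bot$ on stacks that are too short. The definable elements are the denotations of closed terms.
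\end{example}

\begin{proposition}\label{p:ex}
The calculi $\lv$, $\lvc$ and $\KM_O$ are extensional.
\end{proposition}

\section{Side effects, algebraically}\label{s:class}

\subsection{Operations on outcomes}

We identify $\Sigma^\omega$ with $\mathcal P(\N)$, and put
\[
\iota=[\Sigma^\omega\to\Sigma],\qquad\qquad U=\iota^\omega\cong[\Sigma^\omega\to\Sigma^\omega].
\]
These domains do not depend on the calculus. On both of them $\approx$ is equality, because finite inputs are definable. We write $\pi_j\in\iota$ for the $j$-th projection, and $\bigwedge_S$, $\bigvee_S$ for the meet and the join of the $\pi_j$ with $j\in S$.

\begin{definition}[First-order part]
The \emph{first-order part} of a calculus is the set $A(U)$. Its \emph{kind} is the set of those operations $\wedge,\vee:\Sigma^2\to\Sigma$ that are definable.
\end{definition}

The first-order part determines the kind. As in Post's classification of Boolean clones, the kind in turn restricts the first-order part.

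\begin{lemma}[Four kinds]\label{l:kinds}
Let $f\in A(\iota)$.
\begin{enumerate}
\item If $\vee$ is not definable, then $f=\bot$ or $f=\bigwedge_S$ for a finite set $S$.
\item If $\wedge$ is not definable, then $f=\top$ or $f=\bigvee_S$ for a set $S$.
\item If neither is definable, then $f$ is $\bot$, $\top$ or a projection.
\end{enumerate}
\end{lemma}

\subsection{Reduction to first order}

In an extensional calculus we write $Y\lhd Z$ if there are definable $m:Y\to Z$ and $n:Z\to Y$ with $n(m(a))\approx a$ for all $a\in A(Y)$. By (E), this means $n\circ m\approx\mathrm{id}$.

\begin{proposition}[Second order]\label{p:key}
We have $[U\to\Sigma]\lhd U$, by two continuous maps that depend only on the kind.
\end{proposition}

Intuitively, we run a functional on a dummy argument that reports which component is needed. We then consult the real argument and restart the functional with what we have learnt. A dummy is specified by finitely much knowledge and a stream of outcomes, so each of these runs is first-order. Condition (G) propagates the result to the whole calculus.

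\begin{theorem}[Effects are first-order]\label{t:fo}
In an extensional calculus, $[U\to U]\lhd U$ by maps that depend only on the kind, and $X\lhd U$.
\end{theorem}

The retraction onto $X$ is built from $\op{unf}$, $\op{fold}$ and the operations of the kind. Every instruction is thus observationally equivalent to one fixed interpreter applied to a first-order function.

\subsection{Classification}

\begin{theorem}[Classification]\label{t:class}
For two extensional calculi, the following are equivalent:
\begin{enumerate}
\item they have the same first-order part;
\item their triposes are isomorphic;
\item their toposes are equivalent.
\end{enumerate}
\end{theorem}

Within one kind, first-order parts differ only in their computability. Say that a calculus \emph{has all oracles} if every stream of Church numerals is definable.

\begin{corollary}[Four models]\label{c:four}
Up to equivalence, the extensional calculi with all oracles have exactly four toposes, one of each kind.
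\end{corollary}

\section{The duality of computation, with and without control}\label{s:dual}

\subsection{Evaluation strategies as first-order parts}

We identify a partial function $\alpha:\N\rightharpoonup\Pfin(\N)$ with the element of $U$ whose $n$-th entry is $\bigwedge_{\alpha(n)}$ if $\alpha(n)$ is defined, and $\bot$ otherwise. Let $\mathcal D$ be the set of partial recursive such functions, finite sets being given by lists of their elements.

\begin{proposition}\label{p:parts}
\leavevmode
\begin{enumerate}
\item The first-order part of both $\lv$ and $\KM_{\{\wedge\}}$ is $\mathcal D$.
\item The first-order part of both $\lvc$ and $\KM_\emptyset$ consists of the $\alpha\in\mathcal D$ whose values have at most one element.
\item The machine $\KM_O$ has kind $O$.
\end{enumerate}
\end{proposition}

It may seem odd that adding control to $\lv$ removes an operation. The reason is that a program with control can terminate by aborting. Then $M;N$ no longer computes the conjunction of the two outcomes.

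\begin{theorem}[Main result]\label{t:main}
\leavevmode
\begin{enumerate}
\item The tripos of the pure call-by-value calculus $\lv$ is isomorphic to that of the demonic call-by-name machine $\KM_{\{\wedge\}}$.
\item The tripos of $\lvc$ is isomorphic to that of the deterministic machine $\KM_\emptyset$.
\item The toposes of the four machines $\KM_O$ are pairwise inequivalent.
\item The topos of an extensional calculus, and in particular that of $\lv$, is never equivalent to the topos of a pure by-name algebra.
\end{enumerate}
\end{theorem}

The last item comes from a concrete difference. By value, the Booleans lie in a finite retract of the algebra. By name, the range property rules this out.

\subsection{The by-value model without terms}

Proposition~\ref{p:key} also gives a direct presentation of the by-value model, in the style of van Oosten's algebra of dialogues~\cite{vO99}. Read $2i$ as a question $\ask i$ and $2v+1$ as an answer $\ans v$. A \emph{state} is a finite set $s\subseteq\N\times\N$, and we code pairs $(n,s)$ by numbers.

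Given $\alpha,\beta\in\mathcal D$ and $n\in\N$, the \emph{reachable} states are generated from $\emptyset$ by the following rule: if $s$ is reachable, $\ask i\in\alpha(n,s)$ and $j\in\beta(i)$, then $s\cup\{(i,j)\}$ is reachable. We put
\[
(\alpha\bullet\beta)(n)=\{v:\ \ans v\in\alpha(n,s)\text{ for some reachable }s\}.
\]
This is defined when finitely many states are reachable, $\alpha(n,s)$ is defined at each of them, and $\beta(i)$ is defined for each question $\ask i$ met.

\begin{corollary}\label{c:dial}
The maps $\mathcal D\to\mathcal D$ that are definable in $\lv$ are exactly the maps $\beta\mapsto\alpha\bullet\beta$ with $\alpha\in\mathcal D$. The tripos of $\lv$ is isomorphic to that of $(\mathcal D,\bullet)$.
\end{corollary}

\section{The functionals realized by value}\label{s:fun}

\subsection{Beyond PCF}

Let $\sim$ be an equivalence on the closed values of $\lv$ that is compatible with application and contained in $\approx$. It may be anything from syntactic identity to $\approx$ itself. Let $\bar n$ be the $n$-th Scott numeral.

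A closed value $v$ \emph{realizes} $n\in\N$ if $vI$ evaluates to some $w\sim\bar n$, and it realizes $\bot$ if $vI$ diverges. This interprets the ground type $\op{nat}$ of PCF as $\N_\bot$. A value $R$ realizes a function $F$ if $Ra$ evaluates to a realizer of $F(x)$ whenever $a$ realizes $x$. Function types are interpreted by the functions that have a realizer.

\begin{theorem}[Failure of universality]\label{t:lp}
Define $\Phi$, of type $(\op{nat}^3\to\op{nat})\to\op{nat}$, by $\Phi(F)=0$ if $F$ is defined at both points of one of the sets
\[
P_1=\{(0,0,\bot),\ (1,\bot,0)\},\qquad P_2=\{(2,1,\bot),\ (\bot,2,1)\},
\]
and $\Phi(F)=\bot$ otherwise. For every choice of $\sim$, the functional $\Phi$ is realized by a pure call-by-value term. It is not definable in PCF, and it separates two observationally equivalent terms of PCF.
\end{theorem}

Functionals of this shape go back to Curien's counterexamples to definability~\cite{Cur93}. Computing one requires escaping from a call to $F$. The pure calculus does so by handing $F$ a value that absorbs all arguments, and then discarding the result.

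\subsection{Second-order functionals}

From now on $\sim$ is $\approx$. Fix $r\ge1$. A \emph{decision tree} is a partial recursive function $\tau$ that sends a tuple $s\in\N_\bot^r$, viewed as finite data, to an answer $\ans v$ or to a question $\ask i$ with $s_i=\bot$. It computes a function $F_\tau:\N_\bot^r\to\N_\bot$ as follows. On input $x$, start from $s=(\bot,\dots,\bot)$ and copy $x_i$ into $s$ at each question $\ask i$, until an answer is reached. The result is $\bot$ if a value of $\tau$ or a requested $x_i$ is missing. The $F_\tau$ are the \emph{sequential functions}.

Following Longley~\cite{Lon02}, a functional $\Phi$ on sequential functions is \emph{sequentially realizable} if some oracle machine computes $\Phi(F_\tau)$ from every decision tree $\tau$. The machine asks for one value at a time, and diverges if that value is undefined.

\begin{theorem}[Second order]\label{t:second}
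The functions of type $\op{nat}^r\to\op{nat}$ realized by value are the sequential functions. The functionals of type $(\op{nat}^r\to\op{nat})\to\op{nat}$ realized by value are exactly the sequentially realizable functionals that are monotone for the pointwise order.
\end{theorem}

\begin{example}
Let $\Phi(F)$ be $0$ if $F$ extends the left-to-right disjunction, $1$ if it extends the right-to-left disjunction, and $\bot$ otherwise. This functional is monotone on sequential functions, and the first question of $\tau$ tells which case to check. It is therefore realized by value. It has no extension to the Scott model, where parallel-or lies above both disjunctions.
\end{example}

The by-value hierarchy thus differs from the three familiar ones. It goes beyond PCF, it lacks the parallel-or of the Scott model, and it lacks the non-monotone sequentially realizable functionals.

\subsection{Finite types}

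Over the Booleans, the fully abstract model of PCF cannot be computed~\cite{Loa01}. The by-value model behaves like unary PCF~\cite{Loa98,Lai03} instead.

\begin{theorem}[Decidability]\label{t:dec}
There is an algorithm that, given a simple type over the Booleans, computes the finite set of functionals of that type realized by value, together with their graphs.
\end{theorem}

\section{Conclusion}

\subsection{What the model remembers}

The realizability model of an extensional calculus remembers the operations that the calculus can perform on outcomes, and nothing else. An evaluation strategy matters to the extent that it changes these operations. Figure~\ref{f:final} summarizes the situation.

\begin{figure}[ht]
\centering
\begin{tabular}{l|c|c}
 & call-by-name & call-by-value\\\hline
pure & not the model of any extensional calculus & the model of $\KM_{\{\wedge\}}$\\
with control & the model of $\KM_\emptyset$ & the model of $\KM_\emptyset$
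\end{tabular}
\caption{The two strategies and their models}\label{f:final}
\end{figure}

\subsection{Future work}

Our classification concerns Kleene-style triposes. Krivine's triposes also depend on a set of proof-like terms, which we have not taken into account. Definition~\ref{d:ext} is not meant to cover instructions that inspect code, such as \texttt{quote}, or that allocate local state. A suitable invariant for the latter would be a step towards call-by-need with control. Finally, for equivalences finer than $\approx$ we have shown that the by-value functionals go beyond PCF, but we have not determined them.

\appendix

\section{Extensional calculi}\label{a:ex}

\begin{proof}[Proof of Proposition~\ref{p:ex}]
In a canonical solution, the identity is the supremum of the projections $p_k$ obtained by iterating the action of the domain equation from $p_0=\bot$; see~\cite{Pit96}.

\emph{Fixed points.} In all three examples, $\bot\cdot x=\bot$ and $p_{k+1}(\op{lam}\,f)=\op{lam}(p_k\circ f\circ p_k)$. For $w=\op{lam}(x\mapsto f(x\cdot x))$ this gives $p_{k+1}w\cdot p_{k+1}w\le f(p_kw\cdot p_kw)$. So the fixed point $w\cdot w$ of $f$ is the least one, and Curry's combinator denotes the least fixed point operator. By value, a closed $\lambda$-term is defined by replacing each application with the operation $\cdot$ of Example~\ref{e:v}.

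\emph{Outcomes and (G).} The type $\Sigma$ is the image of the idempotent $\sigma$ below. Pairs and projections are those of the reflexive structure.
\begin{itemize}
\item For $\lv$, let $\sigma v=\lambda z.(vI;I)$ and $T(Y)=[Y\to\Sigma\times Y]$, with
\[
\op{unf}\,v=\lambda x.\langle\lambda z.(vx;I),\ v\cdot x\rangle,\qquad
\op{fold}\,f=\lambda x.(\op{fst}(f\cdot x)\,I;\ \op{snd}(f\cdot x)).
\]
\item For $\lvc$, let $\sigma v=\lambda z.\mathcal A(vI)$ and $T(Y)=[Y\times[Y\to\Sigma]\to\Sigma]$, with
\begin{align*}
(\op{unf}\,v)\langle x,k\rangle&=\lambda z.\mathcal A\big((\lambda w.(k\cdot w)I)(vx)\big),\\
\op{fold}\,f&=\lambda x.\,\mathcal C\big(\lambda k.(f\cdot\langle x,\lambda w.\lambda z.kw\rangle)I\big).
\end{align*}
\item For $\KM_O$, let $\sigma t=\op k_\varepsilon\,t$ and $T(Y)=\Sigma\times[Y\to Y]$, with
\[
\op{unf}\,t=\langle\op k_\varepsilon\,t,\ \lambda x.tx\rangle,\qquad\op{fold}\langle a,f\rangle=\op{null}\,a\,f.
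\]
\end{itemize}
In each case $p\mapsto\op{fold}\circ T(p,p)\circ\op{unf}$ is the action of the domain equation. This gives (G).

\emph{Adequacy and the context lemma.} For $\lv$ we use two standard facts~\cite{EHR92,Pit96}. A closed term terminates iff its denotation is not $\bot$. Moreover, if $v'\vec w$ terminates whenever $v\vec w$ does, for all lists $\vec w$ of closed values, then $v$ is contextually below $v'$.

For $\KM_O$ we apply Pitts's construction of invariant relations~\cite{Pit96}. It gives a relation $d\mathrel{\mathcal R}t$ between $X$ and closed terms such that
\[
d\mathrel{\mathcal R}t\quad\text{iff}\quad\text{for all componentwise related }\vec d,\vec t:\quad d(\vec d\,)=\top\ \Longrightarrow\ t\star\vec t\in\pole.
\]
Induction on terms gives $\sem t\mathrel{\mathcal R}t$, each construct being handled by its rule. Conversely, induction on the pole shows that its processes denote $\top$. So the model is adequate. If every stack orthogonal to $t$ is orthogonal to $t'$, then $\sem t\mathrel{\mathcal R}t'$. Hence $\sem{c\,t}\mathrel{\mathcal R}c\,t'$ for every closed $c$, and $t\preceq t'$.

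For $\lvc$ the same argument applies, with a stack replaced by a closed value $w$ and a closed evaluation context $E$. Here a continuation $k$ is related to $E$ if $E[v]$ terminates whenever $d\mathrel{\mathcal R}v$ and $k(d)=\top$. We obtain adequacy, and $v\preceq v'$ as soon as termination of $E[vw]$ always implies termination of $E[v'w]$.

\emph{Condition (E).} Definable maps $f,g:Y\to Z$ are abstractions that first project their argument to $Y$. A test in the context lemmas above applies them to a definable argument and makes a definable observation on the result. The only exception is the empty test, which does not distinguish abstractions. So (E) follows.
\end{proof}

\section{Reduction to first order}

\begin{proof}[Proof of Lemma~\ref{l:kinds}]
By continuity, $f$ is determined by the minimal sets $S$ with $f(S)=\top$, and these are finite. Suppose that $S\ne S'$ are minimal. Give the value $\top$ to the variables in $S\cap S'$, $a$ to those in $S\setminus S'$, $b$ to those in $S'\setminus S$, and $\bot$ to the others. The result is $a\vee b$. Suppose instead that a minimal $S$ has two distinct elements. Give them the values $a$ and $b$, give $\top$ to the rest of $S$, and $\bot$ to the others. The result is $a\wedge b$. The three items follow.
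\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
We define $\op{enc}:[U\to\Sigma]\to U$ and $\op{dec}:U\to[U\to\Sigma]$ such that $\op{dec}(\op{enc}\,\Phi)(g)=\Phi(g)$ for every continuous $\Phi$ and every definable $g$. By (E), this suffices.

\emph{Kind $\{\wedge,\vee\}$.} Enumerate effectively the compact elements $b_n$ of $U$. They are finite joins of step functions, so the stream $(b_n)_n$ is definable. The truth value $[b_n\le g]$ is a finite conjunction of values $g_i(S)$, so it is definable uniformly in $n$ and $g$. Let $\op{enc}(\Phi)_n$ be the constant function with value $\Phi(b_n)$, and put
\[
\op{dec}(u)(g)=\textstyle\bigvee_n\big(u_n(\emptyset)\wedge[b_n\le g]\big).
\]
The infinite join is a least fixed point, and the claim is the continuity of $\Phi$.

\emph{The other kinds.} For a state $s$, let $s_i=\{j:(i,j)\in s\}$. For $k\in\Sigma^\omega$, define a dummy argument $d(s,k)\in U$ and a constant $e\in\Sigma$ by the following table.
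\[
\begin{array}{c|l|c}
\text{kind}&d(s,k)_i(x)&e\\\hline
\{\wedge\}&k_i\wedge\bigwedge_{j\in s_i}x_j&\top\\
\{\vee\}&k_i\vee\bigvee_{j\in s_i}x_j&\bot\\
\emptyset&k_i\text{ if }s_i=\emptyset,\text{ and }x_{\min s_i}\text{ otherwise}&\bot
\end{array}
\]
Indexing a stream by states, put $\op{enc}(\Phi)_s(k)=\Phi(d(s,k))$. Put $\op{dec}(u)(g)=R_\emptyset$, where $(R_s)_s$ is the least family of outcomes with
\begin{equation}\label{eq:run}
R_s=u_s(k),\qquad k_i=g_i\left(j\mapsto\begin{cases}e&\text{if }(i,j)\in s\\R_{s\cup\{(i,j)\}}&\text{otherwise}\end{cases}\right).
\end{equation}
Both maps use only the operations of the kind.

Let $u=\op{enc}(\Phi)$, and let each $g_i$ have the form given by Lemma~\ref{l:kinds}. Let $S_i$ be the set of variables on which $g_i$ depends, and $G=\{(i,j):j\in S_i\}$. For a state $s\subseteq G$, the stream $k$ in~\eqref{eq:run} depends only on values $R_{s'}$ with $s\subsetneq s'\subseteq G$. Write $k^\bot$ and $k^\top$ for the streams obtained when all these values are $\bot$, respectively $\top$. We claim that
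\begin{equation}\label{eq:sand}
d(s,k^\bot)\le g\le d(s,k^\top).
\end{equation}
If $g_i$ is constant, both dummies equal $g_i$ at $i$. The other cases are as follows.
\begin{itemize}
\item In kind $\{\wedge\}$, $g_i=\bigwedge_{S_i}$. The upper dummy is $\bigwedge_{s_i}$. The lower one is $g_i$ if $s_i=S_i$, and $\bot$ otherwise.
\item In kind $\{\vee\}$, $g_i=\bigvee_{S_i}$. The lower dummy is $\bigvee_{s_i}$. The upper one is $g_i$ if $s_i=S_i$, and $\top$ otherwise.
\item In kind $\emptyset$, $g_i$ is a projection. Both dummies are $g_i$ if $s_i\neq\emptyset$. Otherwise they are $\bot$ and $\top$.
\end{itemize}

Suppose that $\Phi(g)=\bot$. By the first inequality in~\eqref{eq:sand}, each iterate of~\eqref{eq:run} is $\bot$ at all states $s\subseteq G$. Hence $R_\emptyset=\bot$.

Suppose that $\Phi(g)=\top$. The element $g$ is a directed supremum of elements of the same form for which $G$ is finite. Since $\Phi$ is continuous and $\op{dec}(u)$ is monotone, we may assume that $G$ is finite. The second inequality in~\eqref{eq:sand} then gives $R_s=\top$ by downward induction on $s\subseteq G$.
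\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fo}]
Since $\approx$ is a congruence, $\lhd$ is preserved by products, streams and function spaces. We have $\Sigma\lhd\Sigma^\omega\lhd U$ and $U\times U\cong U^\omega\cong U$ by fixed definable maps. Therefore
\[
[U\to U]\ \cong\ [U\times\Sigma^\omega\to\Sigma]^\omega\ \lhd\ [U\to\Sigma]^\omega\ \lhd\ U^\omega\ \cong\ U,
\]
by maps that depend only on the kind.

It follows that $T(U)\lhd U$ for the expression $T$ of (G), say by $e:T(U)\to U$ and $d:U\to T(U)$. Let $m:X\to U$ and $n:U\to X$ be the least solution of
\[
m=e\circ T(m,n)\circ\op{unf},\qquad n=\op{fold}\circ T(n,m)\circ d.
\]
Let $(m_k,n_k)$ be its iterates, and let $p_k$ be those of (G). We have $n_0\circ m_0=p_0$, and $d\circ e\approx\mathrm{id}$ gives
\[
n_{k+1}\circ m_{k+1}\approx\op{fold}\circ T(n_k\circ m_k,\,n_k\circ m_k)\circ\op{unf}.
\]
So $n_k\circ m_k\approx p_k$ for all $k$. For definable $a\in X$ and $c:X\to\Sigma$, continuity now yields
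\[
c(n(m\,a))=\sup_k c(n_k(m_k\,a))=\sup_k c(p_k\,a)=c(a).\qedhere
\]
\end{proof}

We record a consequence, which is the control operator hidden in every extensional calculus.

\begin{lemma}[Selection]\label{l:sel}
For every definable stream $(a_j)_j$ in $X$, there is a definable map $\iota\to X$ that sends each $\pi_j$ to an element equivalent to $a_j$.
\end{lemma}

\begin{proof}
With $m,n$ as above, send $f$ to $n(u)$, where $u_i(k)=f\big(j\mapsto m(a_j)_i(k)\big)$.
\end{proof}

\section{Classification}

\subsection{From first-order parts to triposes}

For a type $Y$, consider families of subsets of $A(Y)/{\approx}$, with entailment witnessed by a single definable map $Y\to Y$. Call the resulting indexed poset $\mathcal P_Y$. For $Y=X$ it is the tripos of the calculus.

\begin{lemma}\label{l:trip}
If $Y\lhd Z$ and $Z\lhd Y$, then $\mathcal P_Y\cong\mathcal P_Z$.
\end{lemma}

\begin{proof}
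Let $(m,n)$ and $(m',n')$ be the two pairs of maps. Direct image along $m$ commutes with reindexing. If $f$ witnesses $\varphi\vdash\psi$, then $mfn$ witnesses $m\varphi\vdash m\psi$. If $f$ witnesses $m\varphi\vdash m\psi$, then $nfm$ witnesses $\varphi\vdash\psi$. Finally, a family $\chi$ over $Z$ is equivalent to $m(m'\chi)$, by the maps $mm'$ and $n'n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}, $1\Rightarrow2\Rightarrow3$]
We have $U\lhd X$ because $U$ is a type, and $X\lhd U$ by Theorem~\ref{t:fo}. So the tripos is isomorphic to $\mathcal P_U$. Let $\op{Dec}:U\to[U\to U]$ be the retraction of that theorem. The definable maps $A(U)\to A(U)$ are exactly the restrictions of the $\op{Dec}(u)$ with $u\in A(U)$. As $\op{Dec}$ depends only on the kind, $\mathcal P_U$ depends only on $A(U)$. This gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate.
\end{proof}

\subsection{From toposes to first-order parts}

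Let $\bA$ be a non-trivial total combinatory algebra. A subset of $\bA$ defines an object of $\RT(\bA)$, in which each element is its own unique realizer. We use the following standard facts~\cite{Lon95,vO08}.
\begin{itemize}
\item Morphisms between such objects are the functions tracked by an element of $\bA$.
\item Up to isomorphism, these objects are exactly the projective objects that are discrete, that is, orthogonal to the $\neg\neg$-sheafification of $1+1$.
\item Their $\neg\neg$-closed subobjects are their subsets.
\end{itemize}

\begin{lemma}\label{l:retr}
An equivalence $\RT(\bA)\simeq\RT(\mathbf B)$ sends retracts of $\bA$ to retracts of $\mathbf B$.
\end{lemma}

\begin{proof}
We claim that $S$ is a retract of $\bA$ iff $S$ is discrete and projective, and every $\neg\neg$-closed monomorphism from $S$ to a discrete projective object splits. This property is preserved by equivalences.

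If $S$ has the property, then it is isomorphic to a subset of $\bA$, whose inclusion splits. Conversely, a retract $S$ of $\bA$ is isomorphic to a subset of $\bA$. Consider a $\neg\neg$-closed monomorphism from $S$ to a subset $Z$ of $\bA$. Its inverse, defined on its image, is tracked. The tracker is total, so we may compose it with the retraction $\bA\to S$ to obtain a splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}, $3\Rightarrow1$]
We recover $\Sigma$, then its point $\bot$, then $A(U)$ from the topos. Let $N$ be the natural numbers object.

First, $\Sigma$ is the only retract of $\bA$ with two global elements, up to isomorphism. Let $\rho:\bA\to S$ be such a retraction, and let $n:U\to X$ be as in Theorem~\ref{t:fo}. Define $h:\Sigma\to S$ by $h(a)=\rho(n(u^a))$, where $u^a_i(k)=a$. The elements $u^\bot$ and $u^\top$ are the least and the greatest of $U$. Hence $h(\bot)\preceq x\preceq h(\top)$ for all $x\in S$. It follows that $S=\{h(\bot),h(\top)\}$ and $h(\top)\not\preceq h(\bot)$. An observation witnessing the latter is inverse to $h$.

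Second, consider the function $2^N\to\Sigma$ that sends the zero sequence to $\bot$ and all others to $\top$. It is tracked by unbounded search. The function with $\bot$ and $\top$ exchanged is not tracked. Indeed, a tracker would give $\top$ on lookup in the zero stream. By continuity it would do so on lookup in a finite truncation of that stream, and hence on a realizer of a non-zero sequence. So an equivalence preserves $\bot$ and $\top$.

Third, lookup and tabulation identify $\Sigma^N$ with the subset $A(\Sigma^\omega)$ of $\bA$. The morphisms $\Sigma^N\to\Sigma^N$ are therefore the restrictions of the elements of $A(U)$ to definable subsets of $\N$. An equivalence preserves $N$, its numerals and exponentials, so it preserves this set of functions. Finally, an element of $U$ is determined by its values on finite sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:four}]
Consider a stream of functions of the form allowed by Lemma~\ref{l:kinds}. It is described by a stream of numbers, from which it can be defined using the operations of the kind. In kind $\{\wedge,\vee\}$, an arbitrary element of $U$ is described by a list of the compact elements below it. With all oracles, the kind therefore determines the first-order part.

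Each kind occurs. Add to $\KM_O$ a constant $\op o_\gamma$ for each $\gamma\in\N^\N$, with the rule $\op o_\gamma\star t\cdot\pi\succ t\star c\cdot\op o_{\gamma'}\cdot\pi$. Here $c$ is the Church numeral of $\gamma(0)$ and $\gamma'$ is the tail of $\gamma$. Let this constant denote the supremum of its finite unfoldings. The relation $\mathcal R$ is closed under directed suprema, so the proof in Appendix~\ref{a:ex} still applies. So does the proof of Proposition~\ref{p:parts}(3) below. We conclude by Theorem~\ref{t:class}.
\end{proof}

\section{The duality of computation}

\begin{proof}[Proof of Proposition~\ref{p:parts}]
Conjunction is defined by $\lambda z.(aI;bI)$ in $\lv$ and by $\op{fork}_\wedge\,a\,b$ in the machine. The listed elements of $U$ are then definable by unbounded search.

Conversely, let $u\in A(U)$ in one of the calculi without $\op{fork}_\vee$. For $n,l\in\N$ we can effectively write a program that applies $u_n$ to the stream $(a_0,\dots,a_l,\bot,\bot,\dots)$ and observes the result. Run it with each $a_j$ a marked copy of the term for $\top$. This term is $\lambda z.I$, $\lambda z.\mathcal AI$ or $\op{stop}$, according to the calculus. In $\KM_{\{\wedge\}}$ a run follows both branches of every fork.

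If the run does not terminate, then $u_n$ is $\bot$ on all subsets of $\{0,\dots,l\}$, by adequacy. Otherwise, let $S$ be the set of those $j$ for which a copy of $a_j$ is executed. Replacing the other copies by $\bot$ leaves the run unchanged. Replacing some $a_j$ with $j\in S$ by $\bot$ makes it diverge. So $u_n$ agrees with $\bigwedge_S$ on subsets of $\{0,\dots,l\}$.

It follows that $u_n$ has at most one minimal set, and we find it by dovetailing the runs for all $l$. Hence $u\in\mathcal D$. In $\lvc$ and $\KM_\emptyset$, executing $\top$ ends the run, so $S$ has at most one element.

Finally, in $\KM_{\{\vee\}}$ a derivation of membership in the pole has a single branch. Minimal sets thus have at most one element, and $\wedge$ is not definable. As $\op{fork}_o$ defines $o$, item 3 follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Items 1, 2 and 3 follow from Proposition~\ref{p:parts} and Theorem~\ref{t:class}.

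For item 4, the definable elements of $[\Sigma^2\to\Sigma]$ form a finite retract of $\bA$. By Lemma~\ref{l:sel}, the subset formed by the two projections is isomorphic to $1+1$. Suppose that the topos is equivalent to $\RT(\Lambda/\mathcal T)$. By Lemma~\ref{l:retr}, there is a closed term $\rho$ whose range in $\Lambda/\mathcal T$ is finite and contains two elements that some term sends to the two Booleans.

We conclude by Wadsworth's argument for the range property~\cite[\S20.2]{Bar84}. Suppose that the variable $x$ does not occur in the B\"ohm tree of $\rho x$. Then all the terms $\rho M$ have the same B\"ohm tree. Since $\mathcal T\subseteq\mathcal H^*$, the two Booleans would be equal in $\mathcal H^*$, which is absurd.

So $x$ occurs; choose an occurrence of minimal depth. All head variables above it are bound, so the B\"ohm-out technique gives closed terms $\vec P$ with $\rho\,x\,\vec P=_\beta x\,Q_1\dots Q_l$. Then $\rho\,(\lambda z_1\dots z_l.M)\,\vec P=_\beta M$ for every closed $M$. Taking for $M$ the numerals shows that the range of $\rho$ is infinite, a contradiction.
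\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dial}]
Let $h:U\to U$ be definable. The functions $(k,\kappa)\mapsto h(d(s,k))_n(\kappa)$, for $k,\kappa\in\Sigma^\omega$, form a definable first-order family indexed by $(n,s)$. By Proposition~\ref{p:parts} this family is some $\alpha\in\mathcal D$, where $\ask i$ stands for $k_i$ and $\ans v$ for $\kappa_v$.

By the proof of Proposition~\ref{p:key}, $h(\beta)_n(\kappa)$ is the value $R_\emptyset$ of~\eqref{eq:run}, with $g=\beta$ and with $u_s$ given by $\alpha(n,s)$. Each equation is now $\bot$ or a finite conjunction. The least solution therefore has $R_\emptyset=\top$ exactly when $(\alpha\bullet\beta)(n)$ is defined and contained in $\kappa$. Thus $h(\beta)=\alpha\bullet\beta$. Conversely, \eqref{eq:run} defines $\beta\mapsto\alpha\bullet\beta$ for every $\alpha\in\mathcal D$. The second assertion is Lemma~\ref{l:trip}.
\end{proof}

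\section{The functionals realized by value}

\begin{proof}[Proof of Theorem~\ref{t:lp}]
Let $\op{top}$ be a value denoting the least solution of $t=\op{lam}(x\mapsto t)$. It terminates on every list of values, so it is greatest for $\preceq$ by the context lemma. Put $[n]=\lambda z.\bar n$ and $[\bot]=\lambda z.\Omega$. Let $Z_i$ be the term that runs $R\,[a]\,[b]\,[c]\,I$ for the two points $(a,b,c)\in P_i$ in sequence. We claim that $\Phi$ is realized by
\[
M=\lambda R.\lambda z.\ \big(R\ (\lambda z.(Z_1;\op{top}))\ (\lambda z.(Z_2;\op{top}))\ [\bot]\ I\big);\ \bar 0 .
\]

Let $R$ realize $F$. Define $h:\Sigma^3\to\Sigma$ as the outcome of $R\,v_1v_2v_3\,I$, where $v_i$ is $\lambda z.\op{top}$ if the $i$-th argument is $\top$, and $[\bot]$ otherwise. This map is definable, so by Proposition~\ref{p:parts} it preserves binary meets. Let $z_i$ be the outcome of $Z_i$. Then $MRI$ returns exactly $\bar0$ if $h(z_1,z_2,\bot)=\top$, and diverges otherwise.

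Suppose that $z_1=\top$. Since $[n]\preceq\lambda z.\op{top}$, we have $h(\top,\top,\bot)=h(\top,\bot,\top)=\top$. So $h(\top,\bot,\bot)=\top$. In the same way $z_2=\top$ gives $h(\bot,\top,\bot)=\top$. In both cases $MRI$ returns $\bar0$. Suppose now that $z_1=z_2=\bot$. Then $h(\bot,\bot,\bot)=\bot$, for otherwise $F$ would be defined everywhere by monotonicity. This proves the claim.

Let $F_i$ be the least monotone function with value $0$ on $P_i$. It is defined by a PCF term, which starts by testing argument $i$. We show that if a closed PCF term $Q$ terminates on $F_1$ and on $F_2$, then it terminates on $\Omega$. Evaluate $Qf$ with $f$ a free variable. If this evaluation terminates, we are done. Otherwise it reaches a call $fM_1M_2M_3$ in evaluation position. This call terminates for $f=F_i$, so the triple of values of $M_1,M_2,M_3$ then lies above a point of $P_i$. Both $F_i$ are below the constant function $0$. For that choice of $f$, the triple therefore lies above a point of $P_1$ and a point of $P_2$. But any two such points are incompatible.

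So $\Phi$ is not definable. Moreover, with sequencing expressed by conditionals, the PCF terms $\lambda\phi.(\phi F_1;\phi F_2;0)$ and $\lambda\phi.(\phi\,\Omega;0)$ agree on all closed arguments. They are observationally equivalent by Milner's context lemma~\cite{Mil77}, and they differ on $\Phi$.
\end{proof}

For the equivalence $\approx$ we may change the realizers of $\op{nat}$, letting $\pi_n\in\iota$ realize $n$ and $\bot\in\iota$ realize $\bot$. An old realizer is converted to a new one by running it and looking up a stream. A new realizer $f$ is converted back by first running $f(\N)$ and then applying Lemma~\ref{l:sel} to the stream of numerals. The two objects are isomorphic, so they generate the same hierarchy. Realizers of a simple type can now be taken among the definable elements of the corresponding type over $\iota$.

\begin{proof}[Proof of Theorem~\ref{t:second}]
\emph{Functions.} View a decision tree $\tau$ as an element of $\mathcal D$ with singleton values. Following the tree by recursion gives a definable map $t:U\to[\iota^r\to\iota]$ such that $t(\tau)$ realizes $F_\tau$.

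Conversely, let $R$ realize $F$, which is then monotone. For $s\in\N_\bot^r$ put
\[
\mu_s(k,\kappa)=R(y_1,\dots,y_r)(\kappa),\qquad y_i=\begin{cases}\pi_{s_i}&\text{if }s_i\ne\bot\\\text{the constant }k_i&\text{otherwise.}\end{cases}
\]
By Proposition~\ref{p:parts}, this family is given by a partial recursive function $\mu$ from tuples to finite sets of questions and answers. It has two properties.
\begin{enumerate}
\item[(a)] If $s\le x$ and $F(x)=v\ne\bot$, then $\mu(s)$ is defined and contained in $\{\ans v\}\cup\{\ask i:x_i\ne\bot\}$. Indeed, take $k=\{i:x_i\ne\bot\}$ and $\kappa=\{v\}$. Each $y_i$ is then above the realizer of $x_i$, so $\mu_s(k,\kappa)=\top$.
\item[(b)] If $\mu(s)$ is defined and contains no question, then $F(s)\neq\bot$ and $\mu(s)=\{\ans{F(s)}\}$. Indeed, for $k=\emptyset$ the $y_i$ realize the $s_i$.
\end{enumerate}
In particular the values of $\mu$ are non-empty.

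Call \emph{selection} any function $\tau$, recursive or not, that has the domain of $\mu$ and satisfies $\tau(s)\in\mu(s)$. By (a), every selection has $F_\tau\ge F$. Let $\tau_0$ select the least question whenever there is one. It is a decision tree, and $F_{\tau_0}=F$ by (b). So $F$ is sequential.

\emph{Necessity.} Let $M$ realize $\Phi$. By Corollary~\ref{c:dial}, $M(t(\tau))$ is $(\alpha\bullet\tau)(0)$ for a fixed $\alpha\in\mathcal D$. An oracle machine computes this by exploring the reachable states one at a time. So $\Phi$ is sequentially realizable.

Let $F\le F'$ be realized by $R$ and $R'$. The pointwise meet $R\wedge R'$ is definable, realizes $F$, and is below $R'$. Hence $\Phi(F)\le\Phi(F')$.

\emph{Sufficiency.} Let $\Phi$ be monotone and computed by an oracle machine. We may assume that the machine never repeats a request. Define $M(R)(\kappa)$ by recursion on its configurations. When the machine requests $\tau(s)$, call $\mu_s$, passing for each possible reply the outcome of the configuration that follows this reply. When it outputs $v$, return $\kappa_v$.

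Let $R$ realize $F$. Then $M(R)$ explores the finitely branching tree of all runs against selections. It is the conjunction of their outputs if they all halt, by K\"onig's lemma, and $\bot$ otherwise. If $\Phi(F)=\bot$, the run against $\tau_0$ does not halt, so $M(R)=\bot$.

Suppose that $\Phi(F)=v\neq\bot$. The run against $\tau_0$ uses a finite part $\tau_1$ of it. So $\Phi(F_{\tau_1})=v$, and the domain of $F_{\tau_1}$ has finitely many minimal points. Any selection $\tau$ has $F_\tau\ge F\ge F_{\tau_1}$, hence a finite part $\tau'$ with $F_{\tau'}\ge F_{\tau_1}$. This $\tau'$ is a decision tree. By monotonicity of $\Phi$, the machine outputs $v$ on $\tau'$, and therefore on $\tau$. Thus $M(R)=\pi_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dec}]
As above, the Booleans and $\bot$ may be realized by the two projections and $\bot$ in $[\Sigma^2\to\Sigma]$. All realizers then lie in finite domains built from $\Sigma$ by products and function spaces.

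Put $U_{a,b}=[\Sigma^b\to\Sigma]^a$. Restricting the proof of Proposition~\ref{p:key} to states $s\subseteq a\times b$ gives $[U_{a,b}\to\Sigma]\lhd U_{2^{ab},a}$. As in Theorem~\ref{t:fo}, each of our finite domains $Y$ therefore satisfies $Y\lhd U_{a,b}$ for some $a,b$, by definable maps that can be computed from the type. The definable elements of $U_{a,b}$ are the tuples whose entries are $\bot$ or conjunctions. Their images form a computable finite list of definable elements of $Y$ that meets every class of $\approx$.

Being a realizer is invariant under $\approx$. By induction on the type, we can thus decide which elements of the list are realizers, and compute the functionals they realize, by applying them to the lists for their argument types.
\end{proof}

\end{document}
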